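\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ub}{U_q(\mathfrak{b})}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\cQ}{\mathring{\mathsf{Q}}}
\newcommand{\td}{\mathtt{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sfn}{\mathsf{n}}
\newcommand{\sfx}{\mathsf{x}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\al}{\alpha}
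\newcommand{\la}{\lambda}

\title[Prefundamental representations for all nodes]
{Unipotent quantum coordinate rings and prefundamental representations:
all nodes and all affine types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We realize every prefundamental module $L_{s,a}^\pm$ over the Borel subalgebra of a twisted or untwisted quantum loop algebra on the unipotent quantum coordinate ring $U_q^-(w_s)$. Such a realization was known for (co)minuscule $s$. Each Chevalley generator $e_i$ acts by a $q$-derivation, except that $e_0$ has one more term, the multiplication by an explicit element. The same holds for every polynomial highest $\ell$-weight and its inverse, and a two-sided version gives all simple modules of the category $\mathcal O$. If $\al_s$ is not shorter than $\al_0$, we prove that the coefficients of the multiplier belong to the dual canonical basis.
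\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\g$ be an affine Kac--Moody algebra with index set $I=I_0\sqcup\{0\}$ and null root $\delta=\sum_i a_i\al_i=\al_0+\theta$. Let $\Ub$ be the Borel subalgebra of its quantum loop algebra. The category $\mathcal O$ of $\Ub$-modules and its prefundamental modules $L_{s,a}^\pm$ $(s\in I_0)$ are due to Hernandez and Jimbo \cite{HJ} in untwisted types, and to Wang \cite{Wan} in twisted types.

Write $U_q^-(w_s)=U_q^-(t_{-\la_s})$ for the unipotent quantum coordinate ring of the $s$-th fundamental translation. It has the same character as $L_{s,a}^\pm$ \cite{JKP25,Jang}, by the product formula conjectured in \cite{MY} and proved in \cite{Lee,Neg1}. Jang, Kwon and Park \cite{JKP23,JKP25} lifted this equality to an isomorphism of modules for the cominuscule nodes of untwisted types. Jang \cite{Jang} did so for $(A_{2n-1}^{(2)},\,s=1)$ and $(D_{n+1}^{(2)},\,s=n)$. In these works $e_i$ $(i\ne0)$ acts by the $q$-derivation $e_i'$, and $e_0$ by multiplication by one root vector. For the other nodes this rule does not give $L^\pm_{s,a}$, and the problem of finding a correct action is left open in \cite[Section 1]{JKP25} and \cite[Section 6.3]{Jang}.

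In this paper we solve that problem for all nodes and all affine types. The action of $e_i$ for $i\neq 0$ turns out to need no change.

Call $P=(P_i(z))_{i\in I_0}$ a \emph{polynomial tuple of degree} $\sum_i(\deg P_i)\la_i$ if the $P_i$ are polynomials with $P_i(0)=1$. For a ratio $R$ of two such tuples, let $L[R]$ be the simple module of highest $\ell$-weight $\big(R_i(o(i)z^{\td_i})\big)_{i\in I_0}$. The signs $o(i)$ and the integers $\td_i\in\{1,2,3\}$ are recalled in Section \ref{sec:prelim}. To each $P$ we attach an element $X_P$, given by the closed formula \eqref{eq:X} and by the finite substitution rule \eqref{eq:subst}.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:A}
Let $\g$ be of any affine type, and let $P$ be a polynomial tuple of degree $\la$. Then $X_P\in U_q^-(t_{-\la})$. Let $k_i$ $(i\in I)$ act on $u\in U_q^-(t_{-\la})$ by $q^{(\al_i,\wt u)}$, let $e_i$ $(i\in I_0)$ act by $e_i'$, and let $e_0$ act by
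\[
 e_0^+(u)=e_0'(u)+q^{-(\theta,\wt u)}\,uX_P
 \qquad\text{or}\qquad
 e_0^-(u)=e_0'(u)-X_P\,u .
\]
Then $U_q^-(t_{-\la})$ is a $\Ub$-module isomorphic to $L[P]$ or $L[P^{-1}]$, respectively. In particular, $L_{s,a}^\pm$ is realized on $U_q^-(w_s)$ for every $s\in I_0$.
\end{thm}

It is also asked in \cite{Jang} how the action interacts with the dual canonical basis $G^\up(\infty)$. Put $\xi=\prod_{i\in I}(-q_i)^{a_i}$.

\begin{thm}[Proposition \ref{prop:pref}, Theorem \ref{thm:dcb}]\label{thm:B}
For $L_{s,a}^\pm$ we have
\[
 X_P=\frac{cG_1+c^2G_2+\dots+c^{a_s}G_{a_s}}{q_0^{-1}-q_0},
 \qquad c=-o(s)(\xi a)^{\td_s},
\]
where the $G_k$ are non-zero and independent of $a$, and $G_{a_s}$ is the last dual root vector of $U_q^-(w_s)$. If $(\al_s,\al_s)\ge(\al_0,\al_0)$, then $G_k\in G^\up(\infty)$ for all $k$.
\end{thm}

The last hypothesis holds for all nodes in simply-laced types and in twisted types other than $A_{2n}^{(2)}$, and for the long nodes in the remaining untwisted types. For (co)minuscule $s$ we have $a_s=1$ and $e_0'=0$ on $U_q^-(w_s)$, so we recover the theorems of \cite{JKP23,JKP25,Jang}. The occurrence of the same $X_P$ in $e_0^+$ and $e_0^-$ explains why the same spectral shift $\eta_s$ was found there for both signs (Remark \ref{rem:eta}).

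The two actions can also be combined.

\begin{thm}[Theorem \ref{thm:all}]\label{thm:C}
Let $P,Q$ be polynomial tuples of degrees $\la,\mu$. With
\[
 e_0(u)=e_0'(u)-X_Q\,u+q^{-(\theta,\wt u)}\,uX_P,
\]
the space $U_q^-(t_{-\mu})\,U_q^-(t_{-\la})$ is a $\Ub$-module with socle $L[P/Q]$. It is simple if the zeros of $P$ avoid a countable set depending only on $Q$.
\end{thm}

Let us indicate the relation to other work. Negu\c{t} \cite{Neg1,Neg2} constructs the simple modules of $\mathcal O$ as quotients of shuffle algebras by kernels of pairings and determines the character of $L[P]$; see \cite{NW} for twisted types. Qunell \cite{Qun} gives a categorical construction in type $A_n^{(1)}$. Our proofs use no character formula, so the known ones follow again from Theorem \ref{thm:A}.

Our method is to conjugate the operators $e_i'$ by a series in imaginary root vectors. This series is a version of the $T$-series of Frenkel and Hernandez \cite{FH}. Its effect on the loop generators, a substitution as in the shift homomorphisms of \cite{FT}, is used by Zhang \cite{Zha}, and the finiteness of the sum defining $X_P$ is akin to the polynomiality of his Theta series. The passage to $q$-boson modules follows \cite[Section 2.2]{JKP25}. The main new steps are Lemma \ref{lem:recog}, which places $X_P$ in $U_q^-(t_{-\la})$, and the arguments of Sections \ref{sec:real} and \ref{sec:dcb}.

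Section \ref{sec:prelim} collects what we need on quantum groups. Section \ref{sec:borel} constructs the actions. Section \ref{sec:real} identifies the resulting modules, and Section \ref{sec:dcb} treats the dual canonical basis.

\section{Affine root systems and quantum groups}\label{sec:prelim}

\subsection{Affine root systems}
We keep the conventions of \cite{Jang}. Thus $(\al_i,\al_i)=2d_i$ with $\min_i d_i=1$, and $a_0=1$; in type $A_{2n}^{(2)}$ the root $\al_0$ is long. The root lattice is $\sfQ=\cQ\oplus\Z\delta$, where $\cQ=\bigoplus_{i\in I_0}\Z\al_i$. Let $\cl:\sfQ\to\cQ$ be the projection. We call the image of a weight under $\cl$ its \emph{classical weight}. The root spaces $\g_{\delta-\gamma}$ $(\gamma\in\cQ)$ form a simple module over the finite-dimensional subalgebra attached to $I_0$, with highest weight $\theta$ and lowest weight $-\theta$ \cite[Chapters 7, 8]{Kac}.

For $i\in I_0$, put $\td_i=1$ if $\g$ is untwisted or of type $A_{2n}^{(2)}$, and $\td_i=d_i$ otherwise. Let $\la_i$ satisfy $(\la_i,\al_j)=\delta_{ij}\td_i$ for $j\in I_0$ and $(\la_i,\delta)=0$. We call $\la=\sum_i l_i\la_i$ \emph{dominant} if all $l_i\in\Z_{\ge0}$. The translation $t_\la$ in the extended affine Weyl group $\widehat W$ acts on $\sfQ$ by $t_\la(\beta)=\beta-(\la,\beta)\delta$. Lengths of dominant translations add. The union of the sets $\Delta_+(t_{-\la})=\Delta_+\cap t_{-\la}\Delta_-$, over dominant $\la$, is the set of positive roots $\beta$ with $\cl(\beta)>0$.

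\subsection{Quantum groups}
Let $q$ be an indeterminate, $q_i=q^{d_i}$, and $\bk\supset\mathbb C(q)$ an algebraically closed field. Let $U$ be the $\sfQ$-graded quantum group over $\bk$ generated by $e_i,f_i,k_i^{\pm1}$ $(i\in I)$, with halves $U^\pm$. For $\beta=\sum_i n_i\al_i$ put
\[
 k_\beta=\prod_i k_i^{n_i},\qquad \chi(\beta)=\prod_i(-q_i)^{n_i},\qquad
 \sfn(\beta)=\prod_i(1-q_i^2)^{n_i}.
\]
Thus $\xi=\chi(\delta)$. The central element $k_\delta$ is not specialized in $U$.

Let $*$ be the anti-automorphism of $U$ fixing $e_i,f_i$ and inverting $k_i$. Let $\omega$ be the automorphism exchanging $e_i,f_i$ and inverting $k_i$. Let $T_i=T''_{i,1}$ be Lusztig's automorphism, so that $T_i(f_i)=-k_i^{-1}e_i$ and $T_i^{-1}=*T_i*$. On each weight space, $\omega$ commutes with $T_i$ up to a factor in $\pm q^{\Z}$ \cite[37.2.4]{Lus}.

On $U^-$ define $K_i(u)=q^{(\al_i,\wt u)}u$, and define $e_i'$ by
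\begin{equation}\label{eq:leib}
 e_i'(f_j)=\delta_{ij},\qquad e_i'(uv)=e_i'(u)v+K_i(u)e_i'(v).
\end{equation}
Kashiwara's non-degenerate symmetric form satisfies $(1,1)=1$ and $(f_iu,v)=(u,e_i'v)$. Moreover
\begin{equation}\label{eq:comm}
 [e_i,u]=\frac{k_ie_i''(u)-k_i^{-1}e_i'(u)}{q_i-q_i^{-1}}\qquad(u\in U^-),
\end{equation}
where $e_i''$ is an operator on $U^-$ with kernel $(U^-f_i)^\perp$ \cite{Kas91}.

\subsection{Unipotent quantum coordinate rings}
For a reduced expression $w=s_{i_1}\cdots s_{i_\ell}\tau\in\widehat W$, the algebra $U_q^-(w)$ has a basis of ordered monomials in the root vectors $F(\beta_r)=T_{i_1}\cdots T_{i_{r-1}}(f_{i_r})$. The algebra $U_q^+(w)$ is defined in the same way from the $e_i$. The dual root vectors are
\begin{equation}\label{eq:Fup}
 F^\up(\beta)=(1-q^{(\beta,\beta)})\,\sfn(\beta)^{-1}F(\beta).
\end{equation}
Multiplication gives a bijection
\begin{equation}\label{eq:factor}
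 U_q^-(w)\otimes(U^-\cap T_wU^-)\longrightarrow U^-
\end{equation}
\cite{Kim17}, under which $(xy,x'y')=(x,x')(y,y')$ \cite[38.2.3]{Lus}. Hence the form is non-degenerate on $U_q^-(w)$, and $U_q^-(w)^\perp=U^-\cdot(U^-\cap T_wU^-)_+$, where the subscript denotes the augmentation ideal. Since this is a left ideal, $U_q^-(w)$ is stable under $e_i'$ for all $i\in I$.

For dominant $\la=\sum_i l_i\la_i$ put
\[
 A_\la=U_q^-(t_{-\la}),\qquad A_\infty=\bigcup_\la A_\la,\qquad Y_\la=T_{t_\la}.
\]
Then $Y_{\la+\mu}=Y_\la Y_\mu$, $\ T_{t_{-\la}}=*Y_\la^{-1}*$, and
\begin{equation}\label{eq:Ainf}
 A_\infty=A_\la\cdot T_{t_{-\la}}(A_\infty).
\end{equation}
For $i\in I_0$ set
\[
 y_{i,m}=Y_{\la_i}^{-m}(f_i)\quad(m\in\Z),\qquad F_{i,m}=y_{i,m}^*\quad(m\ge0).
\]
As $Y_{\la_j}(f_i)=f_i$ for $j\ne i$, we have $Y_\la^{-1}(y_{i,m})=y_{i,m+l_i}$. The element $F_{i,m}$ is the root vector $F(\al_i+m\td_i\delta)$. The classical weights of $A_\infty$ lie in $\cQ_-$, and only the scalars have classical weight $0$. The part of $A_\la$ of classical weight $-\al_i$ has basis $\{F_{i,m}\mid 0\le m<l_i\}$.

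The next lemma is standard (cf.~\cite{Dam}).

\begin{lem}\label{lem:gen}
The elements $F_{i,m}$ generate $A_\infty$.
\end{lem}
\begin{proof}
Let $\mathfrak m$ be the sum of the $\g_{-\beta}$ over positive roots $\beta$ with $\cl(\beta)>0$. Then $A_\infty$ and $U(\mathfrak m)$ have the same $\sfQ$-graded dimension, and $F_{i,m}$ specializes at $q=1$ to a non-zero root vector. Ranks can only drop under specialization, so it suffices to show that these vectors generate $\mathfrak m$. If $\cl(\beta)>0$ is not a simple root, choose $i\in I_0$ with $(\beta,\al_i)>0$. Then $\g_{-\beta}=[f_i,\g_{-\beta+\al_i}]$ and $\cl(\beta-\al_i)>0$. We conclude by induction on the height of $\cl(\beta)$.
\end{proof}

\begin{lem}\label{lem:recog}
Let $B\subset A_\infty$ be a subspace graded by classical weights and stable under $e_i'$ for all $i\in I$. If $B_{-\al_i}\subset A_\la$ for every $i\in I_0$, then $B\subset A_\la$.
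\end{lem}
\begin{proof}
By \eqref{eq:factor} and \eqref{eq:Ainf}, $A_\infty$ is the orthogonal direct sum of $A_\la$ and $J=A_\la\, T_{t_{-\la}}(A_\infty)_+$. The form is non-degenerate on $A_\infty$, so it suffices to show $B\perp J$. By Lemma \ref{lem:gen}, $J$ is spanned by elements $xF_{i,m}$ with $x\in U^-$ and $m\ge l_i$. For $u\in B$, adjunction gives $(xF_{i,m},u)=(F_{i,m},u')$ with $u'\in B$. Only the component of $u'$ in $B_{-\al_i}$ contributes. It is a combination of the $F_{i,m'}$ with $m'<l_i$, whose weights differ from that of $F_{i,m}$. Hence the pairing vanishes.
\end{proof}

\subsection{Loop generators}
Put $\be_i=k_i^{-1}e_i$ for $i\in I$, and let $\tU^+=\bigoplus_\beta k_\beta^{-1}U^+_\beta$ be the algebra they generate. Let $N$ be the algebra generated by all $y_{i,m}$, and set
\[
 N^+_\la=Y_\la(A_\la^*),\qquad N^+=\bigcup_\la N_\la^+ .
\]
If $t_{-\la}=s_{i_1}\cdots s_{i_\ell}\tau$ is reduced, then $Y_\la(F(\beta_r)^*)=-\tau^{-1}T_{i_\ell}\cdots T_{i_{r+1}}(\be_{i_r})$. Therefore
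\begin{equation}\label{eq:Nplus}
 N_\la^+=\bigoplus_\beta k_\beta^{-1}\,U_q^+(t_\la)_\beta\subset\tU^+ .
\end{equation}
These algebras increase with $\la$, and $Y_\la N^+\subset N^+$. For $\la\ne0$ a reduced expression of $t_\la$ begins with $s_0$, so $\be_0\in N^+$. Lemma \ref{lem:gen} and \eqref{eq:Ainf} give
\begin{equation}\label{eq:N}
 N=\bigcup_\la Y_\la(A_\infty^*)=A_\infty^*\,N^+ .
\end{equation}

We use the following part of the Drinfeld presentation \cite{Bec}, \cite[Sections 3, 4]{Dam}. For suitable signs $o(i)$, put
\[
 x^+_{i,m\td_i}=o(i)^mY_{\la_i}^{-m}(e_i),\qquad x^-_{i,m\td_i}=o(i)^m y_{i,-m}.
\]
(The braid operators of \cite{Dam} differ from ours by signs, which only affects the choice of $o$.) There are imaginary root vectors $H_{j,r}$ of weight $r\delta$, for $j\in I_0$ and $r\in\td_j\Z\setminus\{0\}$. They lie in $U^+$ or $U^-$ according to the sign of $r$, those in the same half commute, and
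\begin{equation}\label{eq:Dr}
 [H_{j,r},x^\pm_{i,m}]=\pm\, b_{jir}\,k_\delta^{(r\mp|r|)/2}\,x^\pm_{i,m+r}.
\end{equation}
Here $b_{jir}=0$ unless $\tilde r=r/\max(\td_i,\td_j)$ is an integer, and then $b_{jir}=[\tilde r a_{ji}]_{q_j}/\tilde r$. The only exception is $b_{nnr}=[2r]_q(q^{2r}+(-1)^{r-1}+q^{-2r})/r$ in type $A_{2n}^{(2)}$.

\begin{lem}\label{lem:h}
For $i\in I_0$ and $k\ge1$ there is a unique linear combination $h_{i,k}$ of the elements $H_{j,-k\td_i}$ such that
\[
 [y_{j,m},h_{i,k}]=\delta_{ij}\,y_{j,m+k}\qquad(j\in I_0,\ m\in\Z).
\]
It satisfies $e_j'(h_{i,k}^*)=0$ for $j\in I_0$. Likewise, some linear combination $h_{i,-k}\in\tU^+$ of the elements $k_\delta^{-k\td_i}H_{j,k\td_i}$ satisfies $[y_{j,m},h_{i,-k}]=\delta_{ij}\,y_{j,m-k}$.
\end{lem}
\begin{proof}
Fix $r\neq0$ and consider the matrix $(b_{jir})$ indexed by $\{i\in I_0 : \td_i\mid r\}$. At $q=1$ it is a Cartan matrix of finite type, with possibly one diagonal entry raised from $2$ to $6$. So it is invertible, and \eqref{eq:Dr} yields $h_{i,\pm k}$.

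For $r>0$ we have $x^+_{j,-r}\in U^-k_{r\delta-\al_j}$. Hence $[e_j,h_{i,k}]\in U^-k_j^{-1}$ by \eqref{eq:Dr}, and so $[e_j,h_{i,k}^*]\in k_jU^-$. Now \eqref{eq:comm} gives $e_j'(h_{i,k}^*)=0$.
\end{proof}

\section{Representations of Borel subalgebras}\label{sec:borel}

\subsection{Category $\mathcal O$}
The algebra $\Ub$ is generated by the $e_i,k_i^{\pm1}$ $(i\in I)$ in $U/(k_\delta-1)$. For $i\in I_0$ it contains $\psi^+_{i,0}=k_i$ and
\begin{equation}\label{eq:psi}
 \psi^+_{i,k\td_i}=o(i)^k(q_i-q_i^{-1})\,[e_i,y_{i,-k}]\qquad(k\ge1).
\end{equation}
A vector has \emph{highest $\ell$-weight} $(\Psi_i(z))_{i\in I_0}$ if, for all $i\in I_0$, it is killed by $e_i$ and $\sum_k\psi^+_{i,k\td_i}z^{k\td_i}$ acts on it by $\Psi_i(z)$. In twisted types we list one component for each orbit of the diagram automorphism. A simple module containing such a vector is determined by its highest $\ell$-weight. Up to tensoring with one-dimensional modules, the simple objects of $\mathcal O$ are the modules $L[P/Q]$ \cite{HJ,Wan}. By definition,
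\begin{equation}\label{eq:pref}
 L^\pm_{s,a}=L[P^{\pm1}]\quad\text{for}\quad P_i(z)=1-\delta_{is}\,o(s)\,a^{\td_s}z .
\end{equation}

\begin{lem}\label{lem:cyc}
Let $V$ be a $\Ub$-module which is the sum of its weight spaces $V_\gamma$ with $\gamma\in\cQ_-$, and suppose $V_0=\bk v$. Then $\Ub v=N^+v$.
\end{lem}
\begin{proof}
Let $E\in U^+_\beta$. Take $\nu=m\sum_i\la_i$ with $m$ larger than the coefficient of $\al_0$ in $\beta$. Applying $\omega$ to \eqref{eq:factor}, write $E$ as a sum of products $E_1E_2$ of weight $\beta$, with $E_1\in U_q^+(t_\nu)$ and $E_2\in U^+\cap Y_\nu U^+$ homogeneous. Let $\wt E_2=\gamma+n\delta$ with $\gamma\in\cQ$, so that $n<m$. Since $Y_\nu^{-1}E_2\in U^+$, we have $n+(\nu,\gamma)\ge0$. This excludes $\gamma\in\cQ_-\setminus\{0\}$. Thus $E_2v\in\bk v$, and the claim follows from \eqref{eq:Nplus}.
\end{proof}

\subsection{Two $q$-boson actions}
The $e_i'$ satisfy the quantum Serre relations \cite[Lemma 3.4.2]{Kas91}. So $k_i\mapsto K_i$, $e_i\mapsto e_i'$ $(i\in I)$ defines a representation $\rho_0$ of $\Ub$ on $U^-$.

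Let $\tU$ be the algebra generated by $U^-$ and $\tU^+$; it contains $N$ by \eqref{eq:N}. Let $\kappa$ be the anti-automorphism of $U^-$ with $\kappa(f_i)=f_i/(q_i-q_i^{-1})$. It is proportional to $*$ on each weight space, and \eqref{eq:Fup} gives
\begin{equation}\label{eq:kappa}
 \kappa(F(\beta)^*)=\frac{\chi(\beta)}{1-q^{(\beta,\beta)}}\,F^\up(\beta).
\end{equation}

\begin{lem}
There are a homomorphism $\pi^+$ and an anti-homomorphism $\pi^-$ from $\tU$ to $\operatorname{End}(U^-)$ such that, for $F,u\in U^-$,
\[
 \pi^+(F)u=u\,\kappa(F),\quad \pi^+(\be_i)=K_i^{-1}e_i',\qquad
 \pi^-(F)u=\kappa(F)\,u,\quad \pi^-(\be_i)=-q_i^{-2}e_i'.
\]
\end{lem}
\begin{proof}
We have
\[
 \be_if_j-q^{(\al_i,\al_j)}f_j\be_i=\delta_{ij}\frac{1-k_i^{-2}}{q_i-q_i^{-1}}.
\]
Hence $\tU\cong U^-\otimes\mathcal B\cong\mathcal B\otimes U^-$, where $\mathcal B=\bk[k_i^{-2}\mid i\in I]\otimes\tU^+$. Induce the character $k_i^{-2},\be_i\mapsto0$ of $\mathcal B$ to a left and to a right $\tU$-module, and identify both with $U^-$ by $\kappa$. Then $F$ acts as stated and $k_i^{-2}$ acts by zero. The action of $\be_i$ is determined by the displayed relation and by the fact that it kills $1$. By \eqref{eq:leib}, the stated operators have both properties.
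\end{proof}

Note that $\pi^+$ agrees with $\rho_0$ on $\tU^+$.

\subsection{The element $X_P$}
We now allow formal series $\sum_{n\ge0}u_n$ with $u_n$ of weight $\beta-n\delta$ for a fixed $\beta$. Let $\widehat U^-$ be the algebra spanned by such series with terms in $U^-$. The maps $\kappa$, $\rho_0$ and $\pi^\pm$ extend termwise to these series.

\begin{df}
Let $R=(R_i(z))_{i\in I_0}$ with $R_i(z)=\sum_{l\ge0}R_{i,l}z^l=\exp\big(\sum_{k\ge1}c_{i,k}z^k\big)$. Put
\begin{equation}\label{eq:X}
 \Phi_R=\exp\Big(\sum_{i\in I_0,\,k\ge1}c_{i,k}h_{i,k}\Big),\qquad
 \phi_R=\kappa(\Phi_R),\qquad X_R=e_0'(\phi_R)\,\phi_R^{-1}.
\end{equation}
\end{df}

We have $\phi_{RR'}=\phi_R\phi_{R'}$ and $K_i(\phi_R)=\phi_R$. By Lemma \ref{lem:h}, $e_i'(\phi_R)=0$ for $i\in I_0$, and the conjugation $\sigma_R(y)=\Phi_R^{-1}y\,\Phi_R$ satisfies
\begin{equation}\label{eq:sigma}
 \sigma_R(y_{i,m})=\sum_{l\ge0}R_{i,l}\,y_{i,m+l}.
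\end{equation}
In particular, $\sigma_P$ is an endomorphism of $N$ commuting with all $Y_\la$ when $P$ is a polynomial tuple. Applying $\pi^+$ to $y\Phi_R=\Phi_R\sigma_R(y)$ and $\pi^-$ to $\Phi_R^{-1}y=\sigma_R(y)\Phi_R^{-1}$, we obtain
\begin{equation}\label{eq:conj}
 \pi^+(y)(u\phi_R)=\big(\pi^+(\sigma_Ry)u\big)\phi_R,\qquad
 \pi^-(y)(\phi_R^{-1}u)=\phi_R^{-1}\big(\pi^-(\sigma_Ry)u\big)
\end{equation}
for $y\in N$ and $u\in\widehat U^-$.

\begin{prop}\label{prop:X}
For a polynomial tuple $P$ we have $X_P\in A_\infty$ and
\begin{equation}\label{eq:subst}
 X_P=q_0^2\,\kappa\big(\sigma_P(\be_0)-\be_0\big).
\end{equation}
\end{prop}
\begin{proof}
The element $\sigma_P(\be_0)-\be_0=\Phi_P^{-1}[\be_0,\Phi_P]$ lies in $N=A_\infty^*N^+$. By \eqref{eq:comm}, its components lie in $U^-\oplus U^-k_0^{-2}$. The triangular decomposition then shows that it lies in $A_\infty^*$. Now take $y=\be_0$ and $u=1$ in the first formula of \eqref{eq:conj}, and use $K_0(X_P)=q_0^2X_P$.
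\end{proof}

Thus $X_P$ is computed by writing $\be_0$ in the loop generators and substituting \eqref{eq:sigma}.

\begin{prop}\label{prop:rho}
Let $P,Q$ be polynomial tuples. There is a representation $\rho_{P,Q}$ of $\Ub$ on $A_\infty$ in which $k_i$ acts by $K_i$, $\,e_i$ $(i\in I_0)$ acts by $e_i'$, and
\[
 \rho_{P,Q}(e_0)u=e_0'(u)-X_Qu+K_0(u)X_P .
\]
Every non-zero submodule contains $1$, and the submodule generated by $1$ is $L[P/Q]$.
\end{prop}
\begin{proof}
Define a representation on $\widehat U^-$ by
\begin{equation}\label{eq:rho}
 \rho_{P,Q}(x)u=\phi_Q\cdot\rho_0(x)(\phi_Q^{-1}u\phi_P)\cdot\phi_P^{-1}.
\end{equation}
The stated formulas follow from \eqref{eq:leib}, because $e_0'(\phi_P)=X_P\phi_P$ and $e_0'(\phi_Q^{-1})=-\phi_Q^{-1}X_Q$. They preserve $A_\infty$ by Proposition \ref{prop:X}.

Submodules are graded by classical weights. Let $u\ne0$ in $A_\infty$ be homogeneous for this grading. Since the form is non-degenerate, there is a monomial $E$ in the $e_i$ such that $\rho_0(E)(\phi_Q^{-1}u\phi_P)$ has a non-zero constant term. Then $\rho_{P,Q}(E)u\in A_\infty$ is non-zero of classical weight $0$, hence is a non-zero scalar. So every non-zero submodule contains $1$, and $1$ generates a simple module.

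It remains to compute the $\ell$-weight of $\phi_R$ under $\rho_0$, where $R=P/Q$. We have $\pi^+(y_{i,m})1=0$ for $m<0$. So \eqref{eq:sigma} and \eqref{eq:conj} give
\begin{equation}\label{eq:height1}
 \rho_0(y_{i,-k})\phi_R=\Big(\sum_{l\ge k}R_{i,l}\,\kappa(y_{i,l-k})\Big)\phi_R\qquad(k\ge1).
\end{equation}
For $m>0$ we have $e_i'(F_{i,m})=0$, because $-m\td_i\delta$ is not a weight of $A_\infty$. Hence only the term $l=k$ survives the action of $e_i'$, and \eqref{eq:psi} yields $\rho_0(\psi^+_{i,k\td_i})\phi_R=o(i)^kR_{i,k}\,\phi_R$, as required.
\end{proof}

\section{Realization of prefundamental modules}\label{sec:real}

\subsection{Polynomial $\ell$-weights and their inverses}

\begin{thm}\label{thm:main}
Let $P$ be a polynomial tuple of degree $\la=\sum_il_i\la_i$. Then $X_P\in A_\la$, and
\[
 (A_\la,\rho_{P,1})\cong L[P],\qquad (A_\la,\rho_{1,P})\cong L[P^{-1}].
\]
\end{thm}
\begin{proof}
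Let $M^+$ and $M^-$ be the submodules of $A_\infty$ generated by $1$ under $\rho_{P,1}$ and $\rho_{1,P}$. Note that $X_P=\rho_{P,1}(e_0)1\in M^+$. By Proposition \ref{prop:rho}, it suffices to prove $M^\pm=A_\la$.
\smallskip

{\it Step 1}. We show $M^\pm\subset A_\la$. The part of $N^+$ of classical weight $-\al_i$ is spanned by the $y_{i,-k}$ with $k\ge1$. By Lemma \ref{lem:cyc} and \eqref{eq:height1}, $M^+_{-\al_i}$ therefore lies in the span of the $F_{i,m}$ with $m<l_i$. So $M^+_{-\al_i}\subset A_\la$.

Let $B$ be the subalgebra of $A_\infty$ generated by $M^+$. For $u\in M^+$ we have $e_i'(u)\in M^+$ when $i\in I_0$, and
\[
 e_0'(u)=\rho_{P,1}(e_0)u-K_0(u)X_P\in B .
\]
By \eqref{eq:leib}, $B$ is stable under all $e_i'$. Since $M^+$ has weights in $\cQ_-$ and $M^+_0=\bk$, we have $B_{-\al_i}=M^+_{-\al_i}$. Lemma \ref{lem:recog} gives $B\subset A_\la$. In particular $X_P\in A_\la$. Hence $A_\la$ is stable under both representations and contains $M^\pm$.
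\smallskip

{\it Step 2}. We show $A_\la\subset M^\pm$. Let $F\in A_\la^*$ have weight $-\beta$, and put $y=Y_\la(F)\in N^+$. The operators $\pi^\pm(y)$ belong to $\rho_0(\Ub)$. So \eqref{eq:conj} and \eqref{eq:rho} give $\pi^\pm(\sigma_Py)1\in M^\pm$.

The last term of $\sigma_P(y_{i,m})$ in \eqref{eq:sigma} is $P_{i,l_i}Y_\la^{-1}(y_{i,m})$, and $P_{i,l_i}\ne0$. Write $\cl(\beta)=\sum_in_i\al_i$ and $C=\prod_iP_{i,l_i}^{n_i}\neq0$. Expressing $y$ as a polynomial in the $y_{i,m}$, we see that $\sigma_P(y)-CF$ has only components of weights $-\beta+n\delta$ with $n>0$. Therefore
\[
 \pi^\pm(\sigma_Py)1=C\,\kappa(F)+(\text{terms of weights }-\beta+n\delta,\ n>0).
\]
By Step 1, the left side lies in the $\sfQ$-graded space $A_\la$, hence so does each term on the right. Induction on the coefficient of $\al_0$ in $\beta$ gives $\kappa(F)\in M^\pm$. Since $\kappa(A_\la^*)=A_\la$, the proof is complete.
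\end{proof}

\subsection{Prefundamental modules}\label{subsec:pref}
Fix $s\in I_0$, and write the tuple \eqref{eq:pref} as $P_i(z)=1+\delta_{is}\,\xi^{-\td_s}cz$, with $c$ as in Theorem \ref{thm:B}. The coefficient of $\al_s$ in $\theta=-\cl(\al_0)$ is $a_s$. So \eqref{eq:subst} shows that
\begin{equation}\label{eq:G}
 (q_0^{-1}-q_0)X_P=\sum_{k=1}^{a_s}c^kG_k,
\end{equation}
where $G_k\in A_{\la_s}=U_q^-(w_s)$ has weight $\al_0-k\td_s\delta$, is defined over $\Q(q)$, and does not depend on $c$. For $j\in I_0$ let $\sfx_j=F^\up(a_j\td_j\delta-\al_0)$ be the last dual root vector of $A_{\la_j}$.

\begin{prop}\label{prop:pref}
We have $G_{a_s}=\sfx_s$, and $G_k\ne0$ for $1\le k\le a_s$.
\end{prop}
\begin{proof}
The formula preceding \eqref{eq:Nplus} gives $Y_{\la_j}^{-1}(\be_0)=-F(a_j\td_j\delta-\al_0)^*$. By \eqref{eq:kappa},
\begin{equation}\label{eq:top}
 q_0^2\,\kappa\big(Y_{\la_j}^{-1}\be_0\big)=\frac{\xi^{a_j\td_j}}{q_0^{-1}-q_0}\,\sfx_j .
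\end{equation}
The coefficient of $c^{a_s}$ in $\sigma_P(\be_0)$ is $\xi^{-a_s\td_s}Y_{\la_s}^{-1}(\be_0)$. Hence $G_{a_s}=\sfx_s$.

There is a chain of roots from $\delta-\theta$ to $\delta+\theta$ whose steps are simple roots. So there is a root $\delta-\gamma$, with $\gamma\in\cQ$, such that $\al_s$ has coefficient $k$ in $\gamma$. It lies in $\Delta_+(t_{\la_s})$, so we may take $0\ne y\in N^+_{\la_s}$ of that weight. The coefficient of $c^k$ in $\rho_{P,1}(y)1=\pi^+(\sigma_Py)1$ is $\xi^{-k\td_s}\kappa(Y_{\la_s}^{-1}y)\neq0$. On the other hand, $e_0$ occurs exactly once in each monomial of $y$. So $\rho_{P,1}(y)1$ is the image of $X_P$ under a linear operator independent of $c$. Thus $G_k\ne0$.
\end{proof}

\begin{rem}\label{rem:eta}
If $s$ is (co)minuscule, then $a_s=\td_s=1$ and $e_0'$ vanishes on $U_q^-(w_s)$. We get $X_P=-a\eta_s^{-1}\sfx_s$ with
\[
 \eta_s=o(s)\,(q_0^{-1}-q_0)\,\xi^{-1}.
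\]
In types $A_n^{(1)}$, $A_{2n-1}^{(2)}$ and $D_{n+1}^{(2)}$, the constant $\xi$ equals $(-q)^{n+1}$, $-q^{2n}$ and $(-1)^{n+1}q^{2n}$. This agrees with the values of $\eta_s$ computed case by case in \cite{JKP25,Jang}.
\end{rem}

\begin{ex}\label{ex:A22}
In type $A_2^{(2)}$ we have $q_0=q^4$, $\xi=-q^6$ and $a_1=2$. The ring $U_q^-(w_1)$ is generated by $f_1$ and $\sfx_1=F^\up(\al_0+4\al_1)$, with $f_1\sfx_1=q^4\sfx_1f_1$, $\ e_1'(\sfx_1)=0$ and $e_0'(\sfx_1)=q^6f_1^4$. The element $G_1$ is a multiple of $f_1^2$. Its coefficient is read from \eqref{eq:height1}, because $y_{1,-1}=-k_1(e_0e_1-q^{-4}e_1e_0)$ in $\Ub$. The result is
\[
 X_P=\frac{c\,(q^2+q^{-2})\,qf_1^2+c^2\,\sfx_1}{q^{-4}-q^4}.
\]
\end{ex}

\subsection{Arbitrary simple modules}

\begin{thm}\label{thm:all}
Let $P,Q$ be polynomial tuples of degrees $\la,\mu$. Then $A_\mu A_\la$ is a submodule of $(A_\infty,\rho_{P,Q})$ with socle $L[P/Q]$. There is a countable set $\Sigma_Q\subset\bk$, independent of $P$, such that $A_\mu A_\la\cong L[P/Q]$ whenever no $P_i$ has a zero in $\Sigma_Q$.
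\end{thm}
\begin{proof}
The first assertion follows from Proposition \ref{prop:rho}, since $X_Q\in A_\mu$ and $X_P\in A_\la$.

For the second, we work in $(\widehat U^-,\rho_0)$. By Theorem \ref{thm:main}, the vector $v=\phi_Q^{-1}$ generates $V=\phi_Q^{-1}A_\mu$, and $\phi_P$ generates $A_\la\phi_P$. We must show that the submodule $S$ generated by $v\phi_P$ contains $VA_\la\phi_P$.

For a formal variable $\zeta$, conjugation by $\exp(-\sum_{k\ge1}\zeta^kh_{i,-k}/k)$ gives the map
\[
 \tau_{i,\zeta}:N\to N[\zeta],\qquad y_{j,m}\mapsto y_{j,m}-\delta_{ij}\,\zeta\, y_{j,m-1}.
\]
The $h_{i,-k}$ lie in $\tU^+$ and act on $v$ by scalars. So the coefficients of $\tau_{i,\zeta}$ preserve $N\cap\tU^+$ and the annihilator of $v$ in it. By Lemma \ref{lem:cyc}, $\tau_{i,\zeta}$ induces an operator on $V$. On each of the finite-dimensional weight spaces, this operator is polynomial in $\zeta$ and is the identity at $\zeta=0$. Hence it is invertible for all $i$ and all $\zeta\in\bk$ outside a countable set $\Sigma_Q$.

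Up to a non-zero scalar on each classical weight space, $\sigma_PY_\la$ is the product of the $\tau_{i,\zeta}$ over the zeros $\zeta$ of the $P_i$. If these avoid $\Sigma_Q$, then \eqref{eq:conj} gives
\[
 S\supset\pi^+(Y_\la N^+)(v\phi_P)=\big(\pi^+(\sigma_PY_\la N^+)v\big)\phi_P=V\phi_P .
\]
By \eqref{eq:leib}, the space $\{u\in\widehat U^-\mid Vu\subset S\}$ is stable under all $e_i'$. It contains $\phi_P$, hence it contains $A_\la\phi_P$.
\end{proof}

\section{The $0$-action and the dual canonical basis}\label{sec:dcb}

In this section we work over $\Q(q)$, keep the notation of Section \ref{subsec:pref}, and assume $d_s\ge d_0$. Then $\g$ is not of type $A_{2n}^{(2)}$, and $q_s=q_0^{\td_s}$.

\subsection{Dual canonical basis}
Let $\A=\Q[q^{\pm1}]$, let $\A_0$ be the ring of rational functions regular at $q=0$, and let $(L(\infty),B(\infty))$ be the crystal base of $U^-$. We use the following facts \cite{Kas91,Kas93,Kim12}.
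\begin{itemize}
\item[(G1)] $G^\up(\infty)=\{G^\up(b)\}$ is an $\A_0$-basis of $L(\infty)$, and $G^\up(b)\equiv b$ modulo $qL(\infty)$. Its $\A$-span $U^\up$ is a subring, dual to the $\A$-algebra generated by the divided powers $f_i^{(n)}$. The involution that inverts $q$ and fixes every $G^\up(b)$ satisfies $\overline{uv}=q^{(\wt u,\wt v)}\,\overline v\,\overline u$.
\item[(G2)] If $g\in G^\up(\infty)$ and $n$ is maximal with $(e_i')^ng\ne0$, then $(e_i')^{(n)}g\in G^\up(\infty)$.
\item[(G3)] The dual root vectors of $U_q^-(w)$ lie in $G^\up(\infty)$, and the ordered monomials in them form an $\A$-basis of $U_q^-(w)\cap U^\up$.
\end{itemize}

For $j\in I_0$, regard the elements
\[
 p_{j,k}=o(j)^k\frac{k}{[k]_{q_j}}\,H_{j,-k\td_j}^*\qquad(k\ge1)
\]
as the power sums of an alphabet, and let $\Lambda$ be the $\A_0$-algebra generated by all $p_{j,k}$. We need a theorem of Beck and Nakajima \cite[Theorem 3.13]{BN}, carried to $U^-$ by the ring isomorphism $e_i\mapsto f_i$, $q\mapsto q^{-1}$.
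\begin{itemize}
\item[(G4)] Let $F$ run over the divided-power PBW monomials of $A_\infty$, and $S$ over the products of Schur functions, one in each alphabet. The elements $FS$ lie in $L(\infty)$ and are congruent to distinct elements of $B(\infty)$. In particular, $(A_\infty\cap L(\infty))\Lambda\subset L(\infty)$.
\end{itemize}
Let $E_{s,k}\in\Lambda$ be the $k$-th elementary symmetric function in the alphabet $s$, and let $b_{s,k}\in B(\infty)$ be its class.

\begin{thm}\label{thm:dcb}
If $d_s\ge d_0$, then $G_k=G^\up(\widetilde e_0b_{s,k})$ for $1\le k\le a_s$.
\end{thm}

We first show that $G_k$ is a bar-invariant element of $U^\up$, and then compute it modulo $q$.

\subsection{Integrality and bar-invariance}
Write $\doteq$ for equality up to a factor in $\pm q^\Z$, and put $A_\la^\up=A_\la\cap U^\up$. Define
\[
 D_{i,m}(u)=\frac{u\,F^\up_{i,m}-q^{-(\al_i,\wt u)}F^\up_{i,m}\,u}{q_i-q_i^{-1}}
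 \qquad(i\in I_0,\ m\ge0).
\]
This operator commutes with the bar involution by (G1), and
\begin{equation}\label{eq:Dleib}
 D_{i,m}(uv)=uD_{i,m}(v)+q^{-(\al_i,\wt v)}D_{i,m}(u)v .
\end{equation}
For $u\in A_\infty$ of weight $-\beta$ put $\vartheta_j(u)=\sfn(\beta)\,\sfn(t_{-\la_j}\beta)^{-1}\,T_{t_{-\la_j}}(u)$. This algebra endomorphism sends dual root vectors to dual root vectors, and $F^\up_{i,m}$ to $F^\up_{i,m+\delta_{ij}}$. It commutes with the bar involution by Lemma \ref{lem:gen}. By (G3), $u\in U^\up$ if and only if $\vartheta_j(u)\in U^\up$.

The map in the next lemma is a form of the twist map of \cite{LY,KO}.

\begin{lem}\label{lem:twist}
Let $\la=\sum_il_i\la_i$ be dominant. There is a linear bijection $\Theta:A_\la\to U_q^-(t_\la)$ which matches the dual root vectors in reverse order, up to $\doteq$, and maps $A_\la^\up$ onto $U_q^-(t_\la)\cap U^\up$. For $i\in I_0$ and homogeneous $u\in A_\la$ we have $D_{i,l_i}(u)\in A_\la$ and
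\[
 \Theta(D_{i,l_i}u)\doteq e_i'(\Theta u),\qquad e_i''(\Theta u)=0 .
\]
\end{lem}
\begin{proof}
Put $w=t_{-\la}$. For $u\in A_\la$ of weight $-\beta$, set $\gamma=-w^{-1}\beta$ and define $\Theta_0(u)$ by $(\omega T_w^{-1}u)^*=k_\gamma\Theta_0(u)$. We have
\[
 T_w^{-1}F(\beta_r)=-\tau^{-1}T_{i_\ell}^{-1}\cdots T_{i_{r+1}}^{-1}(e_{i_r}k_{i_r}).
\]
So, up to $\doteq$, the map $\Theta_0$ sends the root vectors of $w$ to those of $w^{-1}$ and reverses products. Put $\Theta(u)=\sfn(\beta)\sfn(\gamma)^{-1}\Theta_0(u)$. The first assertion follows from \eqref{eq:Fup} and (G3).

The root vector $F=F_{i,l_i}=T_w(f_i)$ comes next after those of $w$. By the Levendorskii--Soibelman formula \cite{Kim12}, $v=uF-q^{-(\al_i,\gamma)}Fu$ lies in $A_\la$. Applying $*\,\omega T_w^{-1}$ gives
\[
 k_{\gamma-\al_i}\Theta_0(v)=q^{-(\al_i,\gamma)}k_\gamma\,[e_i,\Theta_0u].
\]
By \eqref{eq:comm}, $e_i''(\Theta_0u)=0$ and $(1-q_i^2)\Theta_0(v)\doteq e_i'(\Theta_0u)$. Since $D_{i,l_i}(u)\doteq\sfn(w\al_i)^{-1}v$, this is the second assertion.
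\end{proof}

\begin{lem}\label{lem:D}
The operators $D_{i,m}$ and the divided powers $D_{i,0}^{(n)}$ preserve $A_\infty^\up$.
\end{lem}
\begin{proof}
On $U^-$, \eqref{eq:leib} gives $[e_j',D_{i,0}]=\delta_{ij}(K_i-K_i^{-1})/(q_i-q_i^{-1})$ for $j\in I$. An element lies in $U^\up$ if and only if its image under every monomial in the $(e_j')^{(r)}$ has constant term in $\A$. Move $D_{i,0}^{(n)}$ to the left of such a monomial by the commutation formula for divided powers \cite[3.1.9]{Lus}. Its coefficients are in $\A$, and the image of $D_{i,0}$ has no constant term. Hence $D_{i,0}^{(n)}$ preserves $U^\up$, and so $A_\infty^\up$.

For general $m$, (G3) gives $A_\infty^\up=A^\up_{m\la_i}\cdot\vartheta_i^m(A_\infty^\up)$. The operator $D_{i,m}$ preserves the first factor by Lemma \ref{lem:twist}. It preserves the second because $D_{i,m}\vartheta_i^m=\vartheta_i^mD_{i,0}$. Now apply \eqref{eq:Dleib}.
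\end{proof}

Fix $j\in I_0$ with $d_j=d_0$, so that $\td_j=1$. Abbreviate $D_i=D_{i,\delta_{ij}}$.

\begin{lem}\label{lem:x}
We can write $\sfx_j=\pm D_{j_p}^{(n_p)}\cdots D_{j_1}^{(n_1)}(f_j)$, where $n_r=1$ whenever $d_{j_r}\ge d_0$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:twist} with $\la=\la_j$. Then $\Theta(\sfx_j)\doteq f_0$, and $\Theta(f_j)\doteq g_0$ with $g_0\in G^\up(\infty)$ of weight $\al_j-\delta$. As long as some $j_r\in I_0$ has $e'_{j_r}g_{r-1}\ne0$, put $g_r=(e'_{j_r})^{(n_r)}g_{r-1}$ with $n_r$ maximal. By (G2) the process ends at an element $g_p\in G^\up(\infty)\cap U_q^-(t_{\la_j})$, which is killed by $e_i'$ and $e_i''$ for all $i\in I_0$. A monomial in the $f_i$ that pairs non-trivially with $g_p$ must begin and end with $f_0$, and it contains $f_0$ only once. So $g_p=f_0$. Lemma \ref{lem:twist} gives the formula up to $\doteq$, and the factor is $\pm1$ because both sides are bar-invariant.

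Suppose $n_r\ge2$. Then $g_{r-1}$ and $(e_{j_r}')^2g_{r-1}$ are non-zero elements of $U_q^-(t_{\la_j})$, of weights $\gamma-\delta$ and $\gamma'-\delta$ with $\gamma\in\cQ$ and $\gamma'=\gamma+2\al_{j_r}$. Every root in $\Delta_+(t_{\la_j})$ involves $\al_0$. Hence $\delta-\gamma$ and $\delta-\gamma'$ belong to $\Delta_+(t_{\la_j})$. So $\gamma,\gamma'$ are positive and of length at most $|\theta|$. Then $2|\al_{j_r}|<|\gamma|+|\gamma'|\le2|\theta|$, that is, $d_{j_r}<d_0$.
\end{proof}

\begin{prop}\label{prop:int}
Each $G_k$ is a bar-invariant element of $U^\up$.
\end{prop}
\begin{proof}
By \eqref{eq:kappa}, the endomorphism $\widetilde\sigma=\kappa\sigma_P\kappa^{-1}$ of $A_\infty$ sends $F^\up_{i,m}$ to $F^\up_{i,m}+\delta_{is}cF^\up_{i,m+1}$. Hence
\[
 \widetilde\sigma D_{i,m}=(D_{i,m}+\delta_{is}\,c\,D_{i,m+1})\,\widetilde\sigma .
\]
In Lemma \ref{lem:x}, a factor with $n_r\ge2$ has $j_r\ne s,j$. It therefore equals $D_{j_r,0}^{(n_r)}$ and commutes with $\widetilde\sigma$. By Lemma \ref{lem:D}, the coefficients of $\widetilde\sigma(\sfx_j)$, as a polynomial in $c$, are bar-invariant elements of $U^\up$.

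Again by \eqref{eq:kappa}, $\kappa Y_{\la_j}^{-1}\kappa^{-1}=\xi^{a_j}\vartheta_j$ in classical weight $-\theta$. Apply this map to \eqref{eq:subst} and use \eqref{eq:top}. We get
\[
 \sum_kc^k\vartheta_j(G_k)=\widetilde\sigma(\sfx_j)-\sfx_j .
\]
So $\vartheta_j(G_k)$ is a bar-invariant element of $U^\up$, and the same follows for $G_k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dcb}}
Let $r=k\td_s$. For $i,l\in I_0$ with $\td_i,\td_l\mid r$, define $M_{li}$ by $[y_{i,m},p^*_{l,r/\td_l}]=M_{li}\,y_{i,m+r/\td_i}$. By \eqref{eq:Dr}, $M_{ii}=q_i^{r/\td_i}+q_i^{-r/\td_i}$. For adjacent $l$ and $i$, the function $M_{li}\,q_i^{r/\td_i}$ vanishes at $q=0$, to order $r\min(d_i,d_l)$ in untwisted types and to order $r$ in twisted types. The other entries are zero. Thus $M_{li}\,q_i^{r/\td_i}\in\delta_{li}+q\A_0$, and inverting this matrix gives
\[
 h_{s,k}^*\in q_s^k\,(p_{s,k}+q\Lambda).
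\]
In weight $-r\delta$, the map $\kappa$ is $*$ multiplied by $\xi^r\sfn(r\delta)^{-1}\in\xi^r(1+q\A_0)$. Also $\sum_kE_{s,k}z^k=\exp\big(\sum_k(-1)^{k-1}p_{s,k}z^k/k\big)$. It follows from \eqref{eq:X} that
\begin{equation}\label{eq:phik}
 \phi_P=\sum_{k\ge0}c^k\varphi_k,\qquad \varphi_k\in q_s^k\,(E_{s,k}+q\Lambda).
\end{equation}
Comparing the coefficients of $c^k$ in $e_0'(\phi_P)=X_P\phi_P$, we obtain
\begin{equation}\label{eq:rec}
 G_k=(q_0^{-1}-q_0)\,e_0'(\varphi_k)-\sum_{0<l<k}G_l\,\varphi_{k-l}.
\end{equation}

Since $q_s^k=q_0^r$, the element $u=q_0^{-r}\varphi_k$ lies in $L(\infty)$ and has class $b_{s,k}$. Its weight is $-r\delta$, so $u=\sum_{n=0}^rf_0^{(n)}u_n$ with $u_n\in L(\infty)\cap\ker e_0'$. Here $u_n\in qL(\infty)$ unless $n=\varepsilon_0(b_{s,k})$ \cite{Kas91}. Therefore
\[
 (q_0^{-1}-q_0)\,e_0'(\varphi_k)=(1-q_0^2)\sum_{n=1}^rq_0^{\,r-n}f_0^{(n-1)}u_n
\]
lies in $L(\infty)$. Its class is $\widetilde e_0b_{s,k}$ if $\varepsilon_0(b_{s,k})=r$, and is $0$ otherwise.

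Assume inductively that $G_l\in L(\infty)$ for $l<k$. By \eqref{eq:phik} and (G4), the sum in \eqref{eq:rec} lies in $qL(\infty)$. Hence $G_k\in L(\infty)$, with class $\widetilde e_0b_{s,k}$ or $0$. By Proposition \ref{prop:int} and (G1), the coefficients of $G_k$ in $G^\up(\infty)$ are bar-invariant elements of $\A\cap\A_0$, so they are constants. Thus $G_k$ equals $G^\up(\widetilde e_0b_{s,k})$ or $0$. Proposition \ref{prop:pref} rules out the second case. \qed

\begin{cor}
Let $\g$ be simply-laced. In the basis $G^\up(\infty)\cap U_q^-(w_s)$ of $L^+_{s,a}$, the matrix entries of $e_i$ $(i\in I_0)$ lie in $\Z_{\ge0}[q^{\pm1}]$, and those of $e_0$ lie in
\[
 \Z_{\ge0}[q^{\pm1}]+\frac{c}{q^{-1}-q}\,\Z_{\ge0}[q^{\pm1},c].
\]
\end{cor}
\begin{proof}
The set is a basis by \cite{Kim12}. The structure constants of the product and of the $e_i'$ in $G^\up(\infty)$ lie in $\Z_{\ge0}[q^{\pm1}]$ \cite[14.4.13]{Lus}. Now apply Theorems \ref{thm:main} and \ref{thm:dcb}.
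\end{proof}

\subsection{Further discussion}
The condition $d_s\ge d_0$ plays no role in Section \ref{sec:real}, but it cannot be dropped from Theorem \ref{thm:dcb}. In Example \ref{ex:A22}, $G_1$ is $q^2+q^{-2}$ times the dual canonical basis element $qf_1^2$. When $d_s<d_0$, the $G_k$ are still given by \eqref{eq:subst}, but we have not determined their expansions in $G^\up(\infty)$ in general. We have also not determined the smallest possible set $\Sigma_Q$ in Theorem \ref{thm:all}.

\end{document}
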